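\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Massey products on thickenings]
{Massey products on thickenings of $2$-complexes without link invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krushkal used Massey products on the boundaries of $4$-dimensional
thickenings to define obstructions to embedding a $2$-complex in $\R^4$, and
showed that they detect the examples of Freedman, Krushkal and Teichner. We
give a short proof of this theorem which uses no link invariants. Its
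non-vanishing part applies to every compact oriented $4$-manifold that has
trivial intersection pairing and contains the complex.
\end{abstract}

\maketitle

\section{Introduction}

Van Kampen's obstruction \cite{vK} decides whether an $n$-complex embeds in
$\R^{2n}$, except when $n=2$. Freedman, Krushkal and Teichner \cite{FKT}
associated a $2$-complex $K_\alpha$ to each non-trivial element $\alpha$ of
the commutator subgroup of the free group $F$ of rank two. These complexes
have trivial Van Kampen obstruction and do not embed in $\R^4$. Krushkal
\cite{K} then introduced higher obstructions $o_m(K)$. His main result
\cite[Theorem 4.2]{K} is that if $\alpha$ lies in the $m$-th term of the lower
central series of $F$ but not in the next one, then $o_{m+1}(K_\alpha)$ is
defined and does not contain zero.

The proof in \cite{K} describes each thickening by a framed link. It uses the
Conway--Gordon--Sachs theorem, the vanishing of Milnor's $\bar\mu$-invariants
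for slice links, and Turaev's identification of $\bar\mu$-invariants with
Massey products. The choice of a suitable link and the computation of its
$\bar\mu$-invariants are left to the reader. We know of no other computation
of $o_{m+1}(K_\alpha)$. Non-embeddability alone has other proofs: by
Stallings' theorem in \cite{FKT} and \cite{AN}, and, for a single commutator,
by triple intersections in \cite{AMSW} and by configuration spaces in
\cite{AK}.

The proof given here needs none of these tools. The complex $K_\alpha$
contains two disjoint $2$-spheres $S$, $S'$. If it lies in a $4$-manifold $M$
with trivial intersection pairing, then $\partial M$ carries all the second
homology of $W=M\setminus(S\cup S')$. So the vanishing of Massey products on
$\partial M$ passes to $W$, where it is contradicted by the relation
$\alpha=1$. Taking $M$ to be a ball gives non-embeddability. To see that the
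obstruction is defined, we attach the last $2$-handle along the graph of the
path $\alpha$. Apart from duality and general position, the only result we
quote is Magnus' theorem on the lower central series of a free group.

Several ideas are borrowed. The parity argument is Van Kampen's, and the use
of the complement of $S\cup S'$ comes from \cite{FKT}. The description of
Massey products by triangular matrices, and the role of surjectivity on $H_2$,
go back to Dwyer \cite{D} and Stallings \cite{St}. Lemma \ref{planar} is a
version of a standard argument about the Andreadakis--Johnson filtration
\cite{A}, \cite{L}.

One correction to \cite{K} is needed. In recalling the examples of \cite{FKT},
that paper places the base point at a vertex of $S$ and $S'$, instead of on
the missing triangles. The complex so described does embed in $\R^4$. We prove
the theorem for the complexes of \cite{FKT} themselves.

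Section \ref{parity} contains the parity argument. Section \ref{massey}
recalls the obstructions and proves two algebraic lemmas. The theorem is
proved in section \ref{examples}, and section \ref{base} explains the
correction. Homology and cohomology have rational coefficients throughout.

\section{Van Kampen's parity argument} \label{parity}

Van Kampen's obstruction $o(K)$ of a simplicial $2$-complex is represented by
the intersection numbers $f(\sigma)\cdot f(\tau)$ of disjoint triangles
$\sigma,\tau$ under a general position map $f\colon K\to\R^4$. In particular,
it vanishes if all these integers are zero for some $f$.

Let $X$ be the $2$-skeleton of the simplex with vertices $v_1,\dots,v_7$, and
let $C$ be $X$ without the open triangle $v_1v_2v_3$. Write $\gamma$ for the
boundary of this triangle and $S$ for the boundary of the tetrahedron
$v_4v_5v_6v_7$. Then $C$ is the $2$-skeleton of the join $\gamma*S$, which is a
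triangulated $4$-sphere.

The next lemma is \cite[Lemma 6]{FKT} when $M=\R^4$. See \cite{PT} for Van
Kampen's method in other manifolds.

\begin{lemma} \label{odd}
Let $M$ be a connected oriented PL $4$-manifold with trivial intersection
pairing. If $C$ is topologically embedded in the interior of $M$, and $\Delta$
is a singular disk there bounded by $\gamma$, then $\Delta\cdot S$ is odd.
\end{lemma}

\begin{proof}
For a general position map $f\colon X\to\operatorname{int}M$, let $v(f)$ be
the sum modulo $2$ of the numbers $f(\sigma)\cdot f(\tau)$ over unordered pairs
of disjoint triangles. Changing $f$ inside one triangle $\sigma$ changes $v(f)$
by the intersection number of two $2$-cycles: the difference of the two images
of $\sigma$, and the image of the tetrahedral sphere formed by the triangles
disjoint from $\sigma$. This number is zero. Thus $v(f)$ depends only on the
embedding of the $1$-skeleton. That embedding is null-homotopic, since $X$ is
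simply connected. By general position, homotopic PL embeddings of a graph in
the interior of a $4$-manifold are ambient isotopic. Hence $v(f)$ does not
depend on $f$.

Extend the given embedding of $C$ to $X$ using $\Delta$, and perturb it
slightly into general position. Only pairs containing $v_1v_2v_3$ contribute,
so $v(f)\equiv\Delta\cdot S$. Now do the same for the standard embedding
$C\subset(\gamma*S)\setminus\{\mathrm{point}\}\cong\R^4$, placed in a chart of
$M$. Here $\gamma$ and $S$ have linking number $\pm1$, so $v(f)=1$.
\end{proof}

\section{Thickenings and Massey products} \label{massey}

\begin{definition} \label{thick}
A \emph{thickening} of a $2$-complex $K$ is a $4$-dimensional handlebody $M$
with one $i$-handle for each $i$-cell, attached in the same way as the cells.
That is, each attaching circle crosses the $1$-handles $D^1\times D^3$ in
segments $D^1\times\{\mathrm{point}\}$, in the order in which the boundary of
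its cell traverses the edges. Extending the cores of the $2$-handles by coning
in the $1$- and $0$-handles embeds $K$ in $M$ as a spine.
\end{definition}

This spells out \cite[Definition 3.1]{K}; see also Remark \ref{reading}.
Subdividing the cells subdivides the handles and does not change $M$.

Let $u_1,\dots,u_k\in H^1(Y)$, where $Y$ is a space and $k\ge2$. A
\emph{defining system} consists of singular $1$-cochains $c_{ij}$, for
$1\le i\le j\le k$ and $(i,j)\ne(1,k)$, such that
\begin{equation} \label{system}
\delta c_{ij}=\sum_{l=i}^{j-1}c_{il}\cup c_{l+1,j}
\qquad\text{and}\qquad [c_{ii}]=u_i.
\end{equation}
The sum for $(i,j)=(1,k)$ is a cocycle, and its class is the \emph{Massey
product} $\langle u_1,\dots,u_k\rangle$ given by the system. We say that the
products of length $k$ \emph{vanish} if this class is zero for all $u_i$ and
all defining systems.

Suppose that $H_1(K)=0$ and $o(K)=0$. Let $M$ be an oriented thickening such
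that
\begin{equation} \label{admissible}
\begin{gathered}
\text{the intersection pairing of $M$ is trivial, and}\\
\text{the products of length less than $m$ vanish on $\partial M$.}
\end{gathered}
\end{equation}
Then $H_2(K)\cong H^1(\partial M)$, and Krushkal's class
$o_{m+1}(K,M)\in H^{2m+2}(K^{m+1})$ is the multilinear form
\[ (\langle u_1,\dots,u_m\rangle\cup u_{m+1})[\partial M]. \]
The obstruction $o_{m+1}(K)$ is the set of these classes, and it is
\emph{defined} if some thickening satisfies \eqref{admissible}. By Poincar\'e
duality, $o_{m+1}(K,M)=0$ exactly when the products of length $m$ vanish on
$\partial M$.

For a group $\Gamma$, write $\Gamma^1=\Gamma$ and
$\Gamma^{k+1}=[\Gamma,\Gamma^k]$, and let $J=J(\Gamma)$ be the augmentation
ideal of $\Z\Gamma$. The identity
$ghg^{-1}h^{-1}-1=\big((g-1)(h-1)-(h-1)(g-1)\big)g^{-1}h^{-1}$ shows by
induction that
\begin{equation} \label{magnus}
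g\in\Gamma^k\ \Longrightarrow\ g-1\in J^k.
\end{equation}
\emph{Magnus' theorem} states that the converse holds when $\Gamma$ is free
\cite[Chapter 5]{MKS}.

Let $U_k$ be the group of upper unitriangular rational matrices of size $k+1$.
By \eqref{magnus}, $(U_k)^{k+1}=1$. Let $\overline U_k$ be the quotient of
$U_k$ obtained by forgetting the top right entry.

\begin{lemma}[cf.\ \cite{D}] \label{matrices}
Let $Y$ be a path connected space and $\pi=\pi_1Y$.

{\rm(a)} If the products of length at most $m$ vanish, then for any
$u_1,\dots,u_m\in H^1(Y)$ there is a homomorphism $\rho\colon\pi\to U_m$ with
$\rho(g)_{i,i+1}=u_i(g)$.

{\rm(b)} If $\pi/\pi^m\cong\Phi/\Phi^m$ for a free group $\Phi$, then the
products of length less than $m$ vanish.
\end{lemma}

\begin{proof}
Form the unitriangular matrix $\rho$ with entry $-c_{ij}$ in position
$(i,j+1)$. On a singular $2$-simplex with edges $s_{01},s_{12},s_{02}$, the
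equations for $\delta c_{ij}$ are the entries of
$\rho(s_{02})=\rho(s_{01})\rho(s_{12})$. So a defining system is a
homomorphism from the fundamental groupoid of $Y$ to $\overline U_k$, and its
Massey product is zero exactly when it lifts to $U_k$.

(a) Start with cocycles $c_{ii}$ representing $-u_i$, and solve \eqref{system}
in order of increasing $j-i$, ending with $c_{1m}$. At each step the right
side represents a product of length at most $m$, so it is a coboundary.

(b) Let $k<m$. Since $(U_k)^m=1$, the homomorphism $\pi\to\overline U_k$ given
by a defining system factors through $\Phi/\Phi^m$, and we lift it to $U_k$ by
lifting the images of free generators. To lift it on all paths, choose a path
$p_x$ from the base point to each point $x$, lift the value on $p_x$
arbitrarily, and write a path $s$ from $x$ to $y$ as
$p_x^{-1}(p_x\,s\,p_y^{-1})\,p_y$.
\end{proof}

\begin{lemma} \label{planar}
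Let $\Sigma$ be a compact connected planar surface, and let $\mathcal G$ be
the group of its diffeomorphisms fixing $\partial\Sigma$ pointwise. If
$\phi\in\mathcal G^m$ and $c$ is a path with endpoints on $\partial\Sigma$,
then the loop $\phi(c)c^{-1}$ lies in $\Gamma^m$, where
$\Gamma=\pi_1(\Sigma,c(0))$.
\end{lemma}

\begin{proof}
The group $\mathcal G$ acts on the homotopy classes $gc$, $g\in\Gamma$, of
paths with the endpoints of $c$. This gives an additive action on $\Z\Gamma$,
\[ \psi\cdot x=\psi_*(x)\,\lambda_\psi,\qquad \lambda_\psi=\psi(c)c^{-1}. \]
The quotient $J^k/J^{k+1}$, $k\ge0$, is spanned by the products
$(g_1-1)\cdots(g_k-1)$. The class of such a product depends only on the
integral homology classes of the $g_i$, and is unchanged by right
multiplication by $\lambda_\psi$. The boundary circles generate the integral
first homology of $\Sigma$, so $\mathcal G$ acts trivially on each
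$J^k/J^{k+1}$. In other words, $J(\mathcal G)$ maps $J^k$ into $J^{k+1}$. By
\eqref{magnus}, $\phi-1\in J(\mathcal G)^m$, and so
$\lambda_\phi-1=(\phi-1)\cdot1\in J^m$. Since $\Gamma$ is free, Magnus'
theorem applies.
\end{proof}

\section{Examples} \label{examples}

Take a second copy $C'$ of $C$, with $v_i'$, $\gamma'$, $S'$ as before, and
join $v_1$ to $v_1'$ by an edge $e$. The graph $G=\gamma\cup e\cup\gamma'$ is
disjoint from $S\cup S'$. The group $F=\pi_1(G,v_1)$ is free on the loops
$a_1=\gamma$ and $a_2=e\gamma'e^{-1}$. Given a word $\alpha$ in $a_1,a_2$, the
complex $K_\alpha$ of \cite{FKT} is obtained from $C\cup e\cup C'$ by
attaching a $2$-cell $D$ along $\alpha$. (One may instead identify $v_1$ with
$v_1'$; the proofs are the same.) The stars of $v_7$ in $C$ and of $v_7'$ in
$C'$, together with $e$, form a contractible subcomplex containing all the
edges. Collapsing it shows that $K_\alpha$ is homotopy equivalent to a wedge
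of $19+19+1=39$ two-spheres.

\begin{theorem}[\cite{K}] \label{main}
Let $m\ge2$ and $\alpha\in F^m\setminus F^{m+1}$. Then the obstruction
$o_{m+1}(K_\alpha)$ is defined and does not contain zero. Moreover, $K_\alpha$
has no embedding in $\R^4$, piecewise linear or topological.
\end{theorem}

We keep these hypotheses on $\alpha$ in the following two propositions.

\begin{proposition} \label{lower}
Let $M$ be a compact connected oriented PL $4$-manifold with trivial
intersection pairing. If $K_\alpha$ embeds topologically in the interior of
$M$, then some Massey product of length at most $m$ on $\partial M$ is
non-zero.
\end{proposition}

\begin{proof}
Put $W=M\setminus(S\cup S')$. Duality gives
$H_i(M,W)\cong H^{4-i}(S\cup S')$. Thus $W$ is connected, $H_3(M,W)=0$, and
intersection numbers with $S$ and $S'$ identify $H_2(M,W)$ with $\Q^2$.
Consider the maps
\[ H_2(\partial M)\longrightarrow H_2(W)\longrightarrow H_2(M). \]
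The second is injective because $H_3(M,W)=0$. The composition is onto, because
$H_2(M)\to H_2(M,\partial M)$ is the adjoint of the intersection pairing.
Hence both maps are onto.

Suppose that the products of length at most $m$ vanish on $\partial M$. Since
the first map is onto, $H^2(W)\to H^2(\partial M)$ is injective. Defining
systems restrict to defining systems, so these products also vanish on $W$.

Since the second map is onto, $\partial\colon H_2(M,W)\to H_1(W)$ is
injective. The loop $\gamma$ bounds the disk $v_7*\gamma$ in $C$. This disk
misses $S'$, and by Lemma \ref{odd} its intersection number with $S$ is odd.
The symmetric statements hold for $\gamma'$. So $a_1,a_2$ are linearly
independent in $H_1(W)$, and there are classes $\xi_1,\xi_2\in H^1(W)$ with
$\xi_j(a_i)=\delta_{ij}$.

By \eqref{magnus} and Magnus' theorem, $\alpha-1\in J^m\setminus J^{m+1}$ in
$\Z F$. Therefore
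\[ \alpha-1\equiv\sum n(i_1,\dots,i_m)\,(a_{i_1}-1)\cdots(a_{i_m}-1)
\pmod{J^{m+1}}, \]
where some integer $n(j_1,\dots,j_m)$ is non-zero. Lemma \ref{matrices}(a)
gives a homomorphism $\rho\colon\pi_1W\to U_m$ with superdiagonal
$\xi_{j_1},\dots,\xi_{j_m}$. Apply $\rho$ to the congruence. The ideal
$J^{m+1}$ goes to zero, and the top right entry of
$(\rho(a_{i_1})-1)\cdots(\rho(a_{i_m})-1)$ is
$\xi_{j_1}(a_{i_1})\cdots\xi_{j_m}(a_{i_m})$. So the top right entry of
$\rho(\alpha)$ is $n(j_1,\dots,j_m)\neq0$. But $\alpha$ bounds the cell $D$,
which lies in $W$. This is a contradiction.
\end{proof}

\begin{proposition} \label{upper}
Some thickening $M$ of $K_\alpha$ satisfies \eqref{admissible}, and
$o(K_\alpha)=0$.
\end{proposition}

\begin{proof}
The triangulation $\gamma*S$ gives a handle decomposition of $S^4$, whose
handles of index at most $2$ form a thickening of $C$. There remain $12$
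four-handles and $30$ three-handles. Turned upside down, they form a connected
$1$-handlebody with boundary $\#^{19}S^1\times S^2$. Joining two copies of
this thickening by a $1$-handle gives a thickening $N\subset S^4$ of
$C\cup e\cup C'$, with $\partial N=\#^{38}S^1\times S^2$.

Push $G$ into $\partial N$ so that it runs straight along the corresponding
$1$-handles and misses the $2$-handles. This is possible because $\partial N$
meets each $0$-handle in the exterior of a graph in $S^3$, which is connected.
Write a thin neighborhood of the resulting graph as $P\times I$, where
$I=[0,1]$ and $P$ is a disk with two holes having $G$ as a spine. Let
$d\subset P$ be a small disk around $v_1$, and put
$\Sigma=P\setminus\operatorname{int}d$.

For $i=1,2$, choose an isotopy of $P$, fixed on $\partial P$, that drags $d$
along the loop $a_i$ and ends with a diffeomorphism $\phi_i$ equal to the
identity on $d$. Performing these isotopies and their reverses as the word
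$\alpha$ dictates gives an isotopy $h_t$, $t\in I$, that drags $d$ along
$\alpha$. Its final map is the word $\alpha$ in $\phi_1,\phi_2$, composed from
left to right. So $\phi=h_1|_\Sigma$ lies in $\mathcal G^m$, in the notation
of Lemma \ref{planar}.

Close up the tube $d\times I$, outside $P\times I$ and within the $0$-handle
of $v_1$, to an unknotted zero-framed solid torus $T_0\subset\partial N$. Let
$T$ be the framed solid torus obtained by replacing $d\times I$ with its image
under
\[ h\colon P\times I\to P\times I,\qquad h(x,t)=(h_t(x),t). \]
The core of $T$ is the graph of the path $\alpha$, closed up in a $0$-handle.
It crosses the $1$-handles in the order prescribed by $\alpha$. So attaching a
$2$-handle to $N$ along $T$ gives a thickening $M$ of $K_\alpha$.

We compare $Y=\partial M$ with the result $Y_0=\#^{39}S^1\times S^2$ of
surgery on $T_0$. Write $Y_0=Z\cup(\Sigma\times I)$, where $Z$ is the closure
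of the complement of $\Sigma\times I$. The map $h$ carries the framed tube of
$T_0$ to that of $T$, and it is the identity on $P\times0$ and on
$\partial P\times I$. Hence $Y$ is also the union of $Z$ and $\Sigma\times I$,
with the gluing map changed by $\phi$ on $\Sigma\times1$ and nowhere else.

Cut $\Sigma$ into a disk along arcs $c_1,c_2,c_3$. The disks $c_j\times I$ cut
$\Sigma\times I$ into a ball, so $\pi_1Y_0$ is the quotient of $\pi_1Z$ by the
three relators $\partial(c_j\times I)$. The relators for $\pi_1Y$ are obtained
by replacing $c_j\times1$ with $\phi(c_j)\times1$. By Lemma \ref{planar}, this
does not change them modulo $(\pi_1Z)^m$. Therefore
\[ \pi_1Y/(\pi_1Y)^m\cong\Phi/\Phi^m,
\qquad \Phi=\pi_1Y_0\ \text{ free of rank }39. \]
By Lemma \ref{matrices}(b), the products of length less than $m$ vanish on
$Y$. Since $m\ge2$, we also get $\dim H_1(Y)=39=\dim H_2(M)$. As $H_1(M)=0$,
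the group $H_1(Y)$ is the cokernel of the intersection pairing
$H_2(M)\to H_2(M)^*$. So the pairing is trivial.

Finally we check that $o(K_\alpha)=0$, a fact due to \cite{FKT}. All of
$K_\alpha$ lies in $N\subset S^4$, except for the core $D_0$ of the last
handle. After a PL homeomorphism of $D$ fixing its boundary, we may assume
that $D_0$ lies inside a single triangle. Choose general position disks in
$S^4$ bounded by the copies of $\gamma$ and $\gamma'$ in $\partial N$. Map
$D_0$ into $S^4$ using a homotopy in $\partial N$ from its boundary to the
word $\alpha$, followed by one of the two disks for each letter. Both exponent
sums of $\alpha$ are zero, so the image of $D_0$ has zero intersection number
with every other triangle. Thus Van Kampen's cochain vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The obstruction is defined by Proposition \ref{upper}. Every thickening
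contains $K_\alpha$, so by Proposition \ref{lower} a thickening satisfying
\eqref{admissible} has a non-zero product of length $m$ on its boundary. Thus
$0\notin o_{m+1}(K_\alpha)$. An embedding in $\R^4$ would contradict
Proposition \ref{lower} for a large ball $M$, since $H^2(S^3)=0$.
\end{proof}

\begin{remark} \label{reading}
The attaching condition in \cite[Definition 3.1]{K} is phrased in terms of
isotopy. It has to be understood as placing $K$ inside $M$, as in Definition
\ref{thick}. If only the homotopy classes of the attaching circles were
prescribed, then adding cancelling handle pairs and sliding handles would make
$\natural^{39}S^2\times D^2$ a thickening of $K_\alpha$, and every obstruction
would contain zero.
\end{remark}

\section{A note on the base point} \label{base}

The proof of Proposition \ref{lower} uses that the closed cell $D$ misses
$S\cup S'$. This holds for the complexes of \cite{FKT}; see also their
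descriptions in \cite{AN} and \cite{NP}. In \cite[Section 4]{K}, however, $C$
and $C'$ are glued at $v=v_7=v_7'$, and the cell is attached along a word in
the loops $vv_1v_2v_3v_1v$ and $vv_1'v_2'v_3'v_1'v$. The following shows that
this description has to be corrected.

\begin{proposition}
For any word in these two loops, the resulting complex PL embeds in $\R^4$.
\end{proposition}

\begin{proof}
The join of the circles bounding $v_1v_2v_3$ and $v_4v_5v_6$ is a $3$-sphere.
Place two copies of its $2$-skeleton in disjoint balls in the boundary of a PL
ball $B\subset\R^4$ of radius $1$, and let $\Lambda$ be the union of their
$1$-skeleta. Cone $\Lambda$ to the center $v$ of $B$, and add disjoint disks
outside $B$ for $v_4v_5v_6$ and $v_4'v_5'v_6'$. This embeds $C\vee C'$ so that
it meets the interior of $B$ only in the cone on $\Lambda$.

Suppose the word has $n\ge1$ letters. For the $i$-th letter, move the path
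$v_1v_2v_3v_1$, or its primed or reversed version, from radius $1$ to radius
$1/2$. During this motion push it off the cone, keeping its endpoints on the
edge $vv_1$ or $vv_1'$. Use different normal directions for different letters.
This sweeps out quadrilaterals $Q_1,\dots,Q_n$ with disjoint interiors. Three
sides of $Q_i$ lie on $C\vee C'$. The fourth is an arc $\lambda_i$ on the
sphere of radius $1/2$, which meets the cone only at its endpoints.

A graph does not separate a $3$-sphere. So for each $i<n$ we can join
$\lambda_i$, near its end, to $\lambda_{i+1}$, near its beginning, by a band
in this sphere. Choose the bands compatible with the orientations of the
$Q_i$, disjoint from each other and from the cone, and meeting the arcs only
where they are attached. The quadrilaterals and bands form a disk. The part of
its boundary at radius $1/2$ consists of $n$ arcs, running from the end of
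$\lambda_i$ to the beginning of $\lambda_{i+1}$, with indices modulo $n$.
Coning these arcs to $v$ gives a $2$-cell attached along the given word. Its
interior is embedded and disjoint from $C\vee C'$.
\end{proof}

\end{document}
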